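\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\SOut}{SOut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thmspecial}{Theorem}
\newtheorem{corspecial}[thmspecial]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
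\newtheorem{quess}[thmspecial]{Question}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Largeness and property (T) for $\Out(A_\Gamma)$]{On largeness and property (T) for outer automorphism groups of RAAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that the outer automorphism group of a right-angled Artin group is either large, or has a normal subgroup with property (T) and virtually nilpotent quotient, and we read off which of the two occurs from the defining graph. One configuration, involving an equivalence class that generates a free group of rank four, has to be excluded.

For all other graphs this determines when the group is large, when its virtual first Betti number is finite, and when it has property (T). We obtain the corresponding results for the automorphism group as well.
\end{abstract}

\section{Introduction}

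A group is \emph{large} if some finite-index subgroup maps onto a non-abelian free group. At the other extreme are the \emph{Kazhdan} groups, those with property (T), in which no finite-index subgroup even maps onto $\Z$. One measure of the distance between the two is the \emph{virtual first Betti number}, the supremum of the first Betti numbers of the finite-index subgroups. It is infinite for large groups and zero for Kazhdan groups.

Let $\Gamma$ be a finite simplicial graph. The right-angled Artin group (RAAG) $A_\Gamma$ has one generator for each vertex, and two generators commute when they are joined by an edge. Both extremes occur among the groups $\Out(A_\Gamma)$. The groups $\GL(2,\Z)$ and $\Out(F_3)$ are large \cite{GL}. On the other hand $\GL(n,\Z)$ is Kazhdan for $n\geq 3$, and so is $\Out(F_n)$ for $n\geq 4$, by the computer-assisted work of Kaluba, Kielak, Nowak, Ozawa and Nitsche \cite{KNO,KKN,Nit}. There are also examples in between, such as the infinite virtually nilpotent ones found by Day \cite{Day11}. We are concerned with the following.

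\begin{quess}\label{q:main}
For which $\Gamma$ is $\Out(A_\Gamma)$ large, and how close is it to being Kazhdan when it is not?
\end{quess}

Two features of $\Gamma$ govern the known results. The first is the domination preorder of Servatius \cite{Ser}, in which $u\leq v$ means $\lk(u)\subseteq\st(v)$. Each of its equivalence classes generates a free abelian or a free group, and we call the class abelian or non-abelian according to this group. The second is a \emph{separating intersection of links}, or SIL \cite{GPR}. We write a SIL as $(x,y\mid Z)$, where $x,y$ are distinct non-adjacent vertices and $Z$ is a component of $\Gamma\setminus(\lk(x)\cap\lk(y))$ containing neither of them.

Guirardel and Sale showed that $\Out(A_\Gamma)$ is large if there is a class of size two, or a non-abelian class of size three, or a SIL in a graph whose classes are all abelian \cite[Theorem~6]{GS}. This settles largeness when every class is abelian. Sale then asked which $\Out(A_\Gamma)$ are Kazhdan, and answered this for graphs with no SIL and for graphs with only abelian classes \cite{Sale}. His criterion uses two conditions, of which the first is due to Aramayona and Mart\'inez-P\'erez \cite{AMP}.
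\begin{itemize}
\item[(A1)] Whenever $u\leq v$ are distinct, some third vertex $w$ has $u\leq w\leq v$.
\item[(A2$'$)] For each vertex $x$, every partial conjugation by $x$ has a non-zero power in the subgroup of $\Out(A_\Gamma)$ generated by the automorphisms conjugating a component of $\Gamma\setminus\st(y)$ by $x$, where $y\leq x$ and $y\neq x$.
\end{itemize}
If either fails then $\Out(A_\Gamma)$ virtually maps onto $\Z$ \cite[Theorems~2 and~3, \S1.1]{Sale}.

The graphs left over by these criteria are those with a non-abelian class of size at least four. We call such a class \emph{big}. Any three of its vertices give a SIL, yet $\Out(F_n)$ is not large, so we must decide which SILs are harmless. Write $\partial Z$ for the set of vertices outside $Z$ that have a neighbour in $Z$, and $\lk(X)$ for the common link of the vertices of a non-abelian class $X$. We say that a SIL $(x,y\mid Z)$ is \emph{absorbed} if there is a big class $X$ with
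$$\partial Z\subseteq\lk(X)\subseteq\lk(x)\cap\lk(y).$$
Consider the following conditions on $\Gamma$.
\begin{itemize}
\item[(C1)] No equivalence class has exactly two vertices.
\item[(C2)] Every SIL is absorbed.
\item[(C3)] For all distinct non-adjacent $x,y$, some big class $X$ has $\lk(X)\subseteq\lk(x)\cap\lk(y)$.
\end{itemize}

\begin{thmspecial}\label{thm:large}
If $\Gamma$ fails \textup{(C1)} or \textup{(C2)}, then $\Out(A_\Gamma)$ is large. If it fails \textup{(C3)}, then $\Aut(A_\Gamma)$ is large.
\end{thmspecial}

Our main result is a strong converse. Call a non-abelian class $X$ \emph{exceptional} if it has exactly four vertices and $\lk(X)\subseteq\lk(v)$ for some vertex $v\notin X$.

\begin{thmspecial}\label{thm:main}
Suppose $\Gamma$ has no exceptional class. If \textup{(C1)} and \textup{(C2)} hold, then $\Out(A_\Gamma)$ has a normal Kazhdan subgroup with virtually nilpotent quotient. If \textup{(C3)} holds as well, then so does $\Aut(A_\Gamma)$.
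\end{thmspecial}

This is a counterpart of the theorem of Sale and Susse that the outer automorphism group of a right-angled Coxeter group is large or virtually abelian \cite{SS}. Below, $\SOut^0(A_\Gamma)$ is the finite-index subgroup generated by the transvections and partial conjugations.

\begin{corspecial}\label{cor:large}
Suppose $\Gamma$ has no exceptional class. The following are equivalent:
\begin{enumerate}
\item $\Out(A_\Gamma)$ is not large;
\item its virtual first Betti number is finite;
\item it has a normal Kazhdan subgroup with virtually nilpotent quotient;
\item \textup{(C1)} and \textup{(C2)} hold.
\end{enumerate}
In this case the virtual first Betti number equals the first Betti number of $\SOut^0(A_\Gamma)$. The same equivalences hold for $\Aut(A_\Gamma)$ once \textup{(C3)} is added to \textup{(4)}.
\end{corspecial}

For Sale's question we get the following.

\begin{corspecial}\label{cor:T}
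Suppose $\Gamma$ has no exceptional class. Then $\Out(A_\Gamma)$ is Kazhdan if and only if \textup{(A1)}, \textup{(A2$'$)} and \textup{(C2)} hold, and $\Aut(A_\Gamma)$ is Kazhdan if and only if \textup{(C3)} holds in addition.
\end{corspecial}

To prove Theorem~\ref{thm:main} we attach to each big class $X$ a subgroup $K_X$ containing the automorphisms of every SIL that $X$ absorbs. The analytic step is to show that $K_X$ is Kazhdan. Here we use the numerical value of the Kazhdan constant of $\SAut(F_5)$ from \cite{KNO}, and not only its positivity. The algebraic step is to show that the subgroups $K_X$ fit together into a normal subgroup, modulo which the Torelli group is abelian.

\subsection{What is and is not settled}

Here are three examples.
\begin{itemize}
\item Let $\Gamma$ be three disjoint copies of the complete bipartite graph $K_{5,5}$. None of the obstructions to property (T) listed in \cite[\S1.1]{Sale} applies. But (C2) fails, so $\Out(A_\Gamma)$ is large.
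\item Let $\Gamma$ be five isolated vertices together with a path on four vertices. Then $\Out(A_\Gamma)$ virtually maps onto $\Z$, but is not large.
\item Let $\Gamma$ be $m$ isolated vertices together with a pentagon. Then $\Out(A_\Gamma)$ is large for $1\leq m\leq3$ and Kazhdan for $m\geq5$.
\end{itemize}

Our answer to Question~\ref{q:main} is not complete. In the last example the class of isolated vertices is exceptional when $m=4$, and we cannot decide whether the group is then large, Kazhdan, or neither. The obstacle is that Nitsche's theorem on $\Aut(F_4)$ does not come with a constant we can use. The hypothesis on exceptional classes enters only in Proposition~\ref{prop:KX}, so the results above hold for any graph in which all the groups $K_X$ are Kazhdan.

\subsection*{Paper structure}

Section~\ref{sec:prelim} fixes notation and recalls what we need. Theorem~\ref{thm:large} is proved in Section~\ref{sec:large}. Section~\ref{sec:free} contains the estimates on unitary representations, which are applied to $K_X$ in Section~\ref{sec:KX}. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:final}.

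\section{Generators, SILs and property (T)}\label{sec:prelim}

\subsection{Links and equivalence classes}

A set of vertices is identified with the subgraph it induces. For $\Lambda\subseteq\Gamma$, let $\lk(\Lambda)$ and $\st(\Lambda)$ be the intersections of the links, and of the stars, of the vertices of $\Lambda$. Both equal $\Gamma$ if $\Lambda$ is empty. The group $A_{\st(\Lambda)}$ centralises $A_\Lambda$. A \emph{$v$--component} is a component of $\Gamma\setminus\st(v)$.

An abelian class is a clique, possibly a single vertex. A non-abelian class $X$ has no edges and consists of all the vertices whose link is $\lk(X)$. A vertex outside a class is adjacent to all of it or to none of it.

If $x,y$ are distinct and non-adjacent, a non-abelian class $X$ is dominated by both exactly when $\lk(X)\subseteq\lk(x)\cap\lk(y)$. Indeed, if $X\leq y$ then $x\in\lk(X)$ would make $x$ adjacent to $y$, and symmetrically. Note also that (C2) rules out non-abelian classes of size three, since the SIL formed by such a class could only be absorbed by the class itself.

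\subsection{Generating $\Aut(A_\Gamma)$}

Automorphisms are composed as functions, and $[g,h]=ghg^{-1}h^{-1}$. For distinct $u\leq v$, the \emph{transvections} $R_u^v$ and $L_u^v$ send $u$ to $uv$ and to $vu$. If $C\setminus\st(v)$ is a union of $v$--components, then $\pi^v_C$ sends each $c\in C$ to $vcv^{-1}$. It is a \emph{partial conjugation} when $C$ is a $v$--component. In each case all other vertices are fixed. We call $v$ the \emph{multiplier}, and $u$ or $C$ the \emph{support}.

Together with the inversions of vertices and the symmetries of $\Gamma$, these generate $\Aut(A_\Gamma)$ \cite{Lau}. The transvections and partial conjugations generate a normal subgroup $\SAut^0(A_\Gamma)$ of finite index, with image $\SOut^0(A_\Gamma)$.

The group $\SAut^0(A_\Gamma)$ acts on $H_1(A_\Gamma)$ by block triangular matrices, with one diagonal block for each class. Let $\IA_\Gamma\leq\Aut(A_\Gamma)$ be the kernel of the action on $H_1(A_\Gamma)$, and let $\gamma_i$ be the terms of the lower central series of $A_\Gamma$.

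\begin{thm}[{\cite[\S3]{Day09}, \cite[Theorem~4.2]{Wade}}]\label{thm:IA}
The group $\IA_\Gamma$ is generated by the partial conjugations and the commutators $[R_u^v,R_u^w]$, where $u,v,w$ are distinct, $u\leq v,w$, and $v,w$ are non-adjacent. The Johnson homomorphism embeds the abelianisation of $\IA_\Gamma$ equivariantly in $\Hom(\gamma_1/\gamma_2,\gamma_2/\gamma_3)$.
\end{thm}

\subsection{Restriction and projection maps}

We use two standard constructions \cite{CV,DW}. If a group of outer automorphisms preserves the conjugacy class of $A_\Theta$, for some $\Theta\subseteq\Gamma$, then it has a restriction map to $\Out(A_\Theta)$. If a group of automorphisms preserves the normal closure of a set of vertices, then it acts on the RAAG obtained by killing them. Partial conjugations always preserve such a normal closure. A transvection does so provided its multiplier is killed whenever its support is.

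\subsection{Property (T)}

Given a unitary representation of a group $G$ and a subgroup $S$, let $Q_S$ be the orthogonal projection onto the $S$--fixed vectors, and put $d_S(\xi)=\|\xi-Q_S\xi\|$. If $S'$ normalises $S$, then $Q_S$ and $Q_{S'}$ commute.

We use the following facts from \cite{BHV}. The group $G$ is Kazhdan if and only if there are a finite set $\Phi\subseteq G$ and a constant $C$ such that $d_G(\xi)\leq C\sum_{s\in\Phi}\|s\xi-\xi\|$ in all unitary representations. Property (T) passes to quotients, to extensions, and to and from finite-index subgroups. A countable group is Kazhdan if and only if its isometric actions on Hilbert spaces have bounded orbits. Hence a group that is a product $H_1\cdots H_m$ of Kazhdan subgroups is Kazhdan, a principle that goes back to Shalom \cite{Sha}.

\begin{lem}\label{lem:nilp}
Let $S$ be a group generated by $\cH\cup\cN$, where $H=\langle\cH\rangle$ is Kazhdan and $\cN$ lies in a finitely generated nilpotent normal subgroup. Suppose $[n,h]$ commutes with $h$ for all $n\in\cN$ and $h\in\cH$. Then the normal closure of $H$ is Kazhdan.
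\end{lem}

\begin{proof}
Let $N$ be the normal closure of the commutators $[n,h]$. The image of $H$ in $S/N$ is normal, so the normal closure of $H$ is $NH$. The group $N$ is finitely generated and nilpotent, so it is generated by finitely many conjugates $g_1,\dots,g_r$ of these commutators.

Then $N$ is a finite product of the cyclic groups $\langle g_i\rangle$, with repetitions allowed. This follows by induction on the nilpotency class $c$: the last non-trivial term of the lower central series is central, it is generated by the iterated commutators $[g_{i_1},\dots,g_{i_c}]$, and the $m$th power of such a commutator is $[g_{i_1}^m,g_{i_2},\dots,g_{i_c}]$.

Finally, $[n,h]^m=(nh^mn^{-1})h^{-m}$, so each $\langle g_i\rangle$ lies in a product of two conjugates of $H$. Thus $NH$ is a finite product of conjugates of $H$.
\end{proof}

\section{Largeness from unabsorbed SILs}\label{sec:large}

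We first treat groups that contain the inner automorphisms. Domination and equivalence always refer to $\Gamma$.

\begin{lem}\label{lem:inner}
Let $M\subseteq\Gamma$ be a union of classes. Let $H\leq\Aut(A_M)$ be generated by $\Inn(A_M)$ and the restrictions to $A_M$ of some transvections and partial conjugations of $A_\Gamma$ with multipliers in $M$. Suppose $x,y\in M$ are distinct and non-adjacent, and that no non-abelian class in $M$ is dominated by both. Then $H$ is large.
\end{lem}

\begin{proof}
Choose a class $X\leq x$ that is minimal among the classes in $M$. Let $M'$ be the set of vertices of $M\setminus X$ not adjacent to $X$. Every vertex adjacent to a vertex of $X$ lies in $\st(x)$, so $y\in X\cup M'$.

We now choose a class $Y$ that is minimal in $M'$. If $X$ is non-abelian then $X\not\leq y$, so $y\in M'$. We take $Y\leq y$, and then $X\not\leq Y$. If $X$ is abelian, then either $y\in M'$, or else $y\in X$ and $x\in M'$. So $M'$ is non-empty, and we take any minimal $Y$. In either case $X\leq Y$ is possible only when $X$ is a single vertex, since a vertex dominating an abelian class of size at least two is adjacent to it.

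A vertex of $M\setminus X$ dominated by $Y$ cannot be adjacent to $X$, so it lies in $Y$. Thus $X\cup Y$ is closed downwards in $M$. Killing the other vertices gives a homomorphism $H\to\Aut(A_X*A_Y)$ whose image contains the inner automorphisms.

Since $Y\not\leq X$, no transvection has support in $Y$ and multiplier in $X$. Moreover, for $v\in X$ the class $Y$ lies in a single $v$--component: either $Y$ is a clique, or its vertices are joined through a vertex of $\lk(Y)\setminus\st(v)$. So the image of $H$ preserves the conjugacy class of $A_Y$. If $X\not\leq Y$, it likewise preserves that of $A_X$.

It follows that $H$ acts on $W=P*H_1(A_Y;\Z/3)$, where $P=H_1(A_X;\Z/3)$ if $X\not\leq Y$, and $P=A_X\cong\Z$ otherwise. The image of $H$ contains $\Inn(W)\cong W$, which has a non-abelian free subgroup of finite index. The group $\Out(W)$ is finite, as one sees from the generators of Fouxe-Rabinovitch \cite{FR}. Hence $H$ is large.
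\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By \cite[Theorem~6]{GS}, we may assume that there is no class of size two and no non-abelian class of size three. So every non-abelian class is big. If (C3) fails, apply Lemma~\ref{lem:inner} to $M=\Gamma$ and $H=\SAut^0(A_\Gamma)$.

Now let $(x,y\mid Z)$ be an unabsorbed SIL. Put $\Lambda=\partial Z$ and $M=\lk(\Lambda)\setminus Z$, so that $x,y\in M$. No non-abelian class in $\lk(\Lambda)$ is dominated by both $x$ and $y$, as it would absorb the SIL. In particular, at most one vertex has link equal to $\Lambda$.

Suppose $Z=\{u\}$ and $M$ meets two components $C,C'$ of $\Gamma\setminus\Lambda$. Then $u$ is the only vertex with link $\Lambda$, so $|C'|>1$. For $x'\in M\cap C$, the SIL $(u,x'\mid C')$ is unabsorbed, since an absorbing class would have link $\Lambda$. Replacing our SIL by this one, we may assume that
\begin{enumerate}
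\item either $|Z|>1$,
\item or $Z=\{u\}$ and $M$ lies in a single component of $\Gamma\setminus\Lambda$.
\end{enumerate}

Consider a pair $v\leq w$.
\begin{itemize}
\item If $v\in\Lambda$, then $w$ lies in $\st(x)$ and in the star of a vertex of $Z$. So $w\in\Lambda$.
\item If $v\in\lk(\Lambda)$, then $w\in\st(\Lambda)$.
\item If $v\in Z$ and $|Z|>1$, then $w\in Z\cup\Lambda$.
\end{itemize}
Hence $\Theta=\Lambda\cup Z\cup M$ is closed upwards. Since at most one vertex has link $\Lambda$, it also follows that $M$ is a union of classes.

If $v\notin\Theta$, then $\st(v)$ misses $Z$ and misses some vertex of $\Lambda$. So $\Theta\setminus\st(v)$ is connected, and a partial conjugation by $v$ agrees on $A_\Theta$ with the identity or with $\ad_v$. We can therefore restrict to $A_\Theta$ and then kill $\Lambda$, obtaining
$$\SOut^0(A_\Gamma)\to\Out(W),\qquad W=A_Z*A_M.$$

In case (1) the image preserves the conjugacy class of $A_Z$. Each of its elements has a representative preserving $A_Z$, unique up to conjugation by an element of $A_Z$. This representative induces a well-defined automorphism of the quotient $A_M$ of $W$.

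In case (2) no vertex of $M$ is dominated by $u$, and the partial conjugations by $u$ become inner on $W$. So each generator, and hence each element of the image, has a representative that preserves $A_M$ and sends $u$ into $uA_M$. The automorphisms of $W$ with these two properties form a group that meets $\Inn(W)$ trivially. So the representative is unique, and we restrict it to $A_M$.

In both cases we obtain a homomorphism $\SOut^0(A_\Gamma)\to\Aut(A_M)$. It sends $\pi_Z^v$ to $\ad_v^{-1}$ for every $v\in M$. It sends every other generator to an inner automorphism, or to the restriction of a generator with multiplier in $M$. By Lemma~\ref{lem:inner} its image is large.
\end{proof}

\section{Property (T) for automorphisms of a free product}\label{sec:free}

Let $F$ be free on $x_1,\dots,x_n$, and let $\cA=\Aut(F)$. For $I\subseteq\{1,\dots,n\}$, let $F_I=\langle x_i\mid i\in I\rangle$. We use two external results. First, $\cA$ is Kazhdan for $n=4,5$ \cite{Nit,KNO}. Second, for $n=5$, in every unitary representation of $\SAut(F)$,
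\begin{equation}\label{eq:KNO}
\max_\rho\|\rho\xi-\xi\|\geq0.18\,d_{\SAut(F)}(\xi),
\end{equation}
where $\rho$ runs over the left and right transvections and their inverses \cite[Theorem~1]{KNO}.

As $\cA$ is Kazhdan, to show that a group $P\geq\cA$ is Kazhdan it suffices to prove an inequality $d_P(\xi)\leq C\sum_{s\in\Phi}\|s\xi-\xi\|$ for $\cA$--fixed vectors $\xi$. Indeed, a general $\xi$ can be replaced by $Q_{\cA}\xi$.

\subsection{Joining two Kazhdan subgroups}

The next lemma is in the spirit of the angle criteria of \cite{DJ,EJ}, and of Mimura's method of upgrading fixed points \cite{Mim}.

\begin{lem}\label{lem:join}
Let $\cG$ be generated by Kazhdan subgroups $P$ and $P'$, and let $A\leq P\cap P'$. Let $S\leq P$ and $S'\leq P'$ be such that $S'$ normalises $S$. Suppose $\beta,\beta'\in(0,1)$ satisfy $\beta+\beta'>1$, and that
$$d_S(\xi)^2\geq\beta\,d_P(\xi)^2,\qquad d_{S'}(\xi)^2\geq\beta'\,d_{P'}(\xi)^2$$
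for every $A$--fixed vector $\xi$ in every unitary representation of $\cG$. Then $\cG$ is Kazhdan.
\end{lem}

\begin{proof}
Let $\xi$ be $P$--fixed, and put $\eta=Q_{P'}\xi$ and $\xi'=Q_{S'}\xi$. Both $\xi$ and $\eta$ are $A$--fixed, and $\xi'$ is $S$--fixed. Since $\eta$ is $S'$--fixed, we have $\|\xi-\eta\|^2=\|\xi-\xi'\|^2+\|\xi'-\eta\|^2$. Therefore
$$\beta\,d_P(\eta)^2\leq d_S(\eta)^2\leq\|\xi'-\eta\|^2\leq(1-\beta')\,d_{P'}(\xi)^2.$$
Put $\kappa=\sqrt{(1-\beta')/\beta}<1$. The $P$--fixed vector $\xi_1=Q_P\eta$ satisfies $d_{P'}(\xi_1)\leq\kappa\,d_{P'}(\xi)$ and $\|\xi_1-\xi\|\leq2d_{P'}(\xi)$. Iterating, we converge to a $\cG$--fixed vector within $2d_{P'}(\xi)/(1-\kappa)$ of $\xi$.

For an arbitrary vector $\zeta$, apply this to $\xi=Q_P\zeta$. We get $d_{\cG}(\zeta)\leq C(d_P(\zeta)+d_{P'}(\zeta))$ for a constant $C$, and the lemma follows.
\end{proof}

\subsection{The groups $F^k\rtimes\Aut(F)$}

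Here $\cA$ acts diagonally on $F^k$. Property (T) for such groups was observed for $k\leq2$ in \cite{KNO}. We need an inequality as well.

\begin{lem}\label{lem:push}
Let $n\in\{4,5\}$ and $P'=F^k\rtimes\cA$. If $\xi$ is an $\cA$--fixed vector in a unitary representation of $P'$, then
$$d_{F_I^k}(\xi)^2\geq\frac{|I|}{n}\,d_{P'}(\xi)^2.$$
Moreover, $P'$ is Kazhdan.
\end{lem}

\begin{proof}
Each of the $k$ factors is normal. So the representation is the orthogonal sum of the $F^k$--fixed vectors and of subrepresentations in each of which some factor has no non-zero fixed vector. It is thus enough to prove the inequality when $k=1$ and $F$ has no non-zero fixed vector.

The functional $\tau(a)=\langle a\xi,\xi\rangle$ on the von Neumann algebra generated by $F$ is $\cA$--invariant. Since $\cA$ contains $\Inn(F)$, it is a normal trace. The number $t_j=\tau(Q_{F_I})$ depends only on $j=|I|$. Kaplansky's formula \cite[Proposition~V.1.6]{Tak} gives $\tau(e)+\tau(f)=\tau(e\wedge f)+\tau(e\vee f)$ for projections $e,f$. We have
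$$Q_{F_I}\wedge Q_{F_J}=Q_{F_{I\cup J}},\qquad Q_{F_I}\vee Q_{F_J}\leq Q_{F_{I\cap J}},$$
and so $2t_j\leq t_{j+1}+t_{j-1}$. As $t_0=\|\xi\|^2$ and $t_n=0$, convexity gives $t_j\leq(1-j/n)\|\xi\|^2$. This is the required inequality.

Within one factor, every primitive element moves $\xi$ as far as $x_1$ does, and $x_1^m=(x_1^mx_2)x_2^{-1}$ is a product of two primitive elements. The vector $Q_{\langle x_1\rangle}\xi$ lies in the closed convex hull of the $\langle x_1\rangle$--orbit of $\xi$, so $d_{\langle x_1\rangle}(\xi)\leq2\|x_1\xi-\xi\|$. Summing over the factors and taking $I=\{1\}$ shows that $P'$ is Kazhdan.
\end{proof}

\subsection{Twisting by a second free factor}

From now on $n=5$. Let $E=\{x_1^{\pm1},\dots,x_5^{\pm1}\}$ and write $\bar a=a^{-1}$. We call the sets $\{a,\bar a\}$ \emph{pairs}. Let $\Sigma\leq\cA$ be the group of signed permutations of the basis.

For a group $G$, the product $T=G^E$ acts on $F*G$, fixing $G$, by
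$$t(a)=t_{\bar a}^{-1}\,a\,t_a\qquad(a\in E).$$
Write $G_a$ for its factors and $T_B=\prod_{a\in B}G_a$. Let $\cP(G)\leq\Aut(F*G)$ be generated by $\cA$ and $T$. This construction is functorial in $G$.

\begin{thm}\label{thm:PG}
If $G$ is finitely generated, then $\cP(G)$ is Kazhdan.
\end{thm}

For $a,b\in E$ in different pairs, let $\rho_{b,a}\in\cA$ send $b$ to $ba$ and fix the other pairs. These are the automorphisms appearing in \eqref{eq:KNO}. If $t_b=t_a$, then $t(b\bar a)=t_{\bar b}^{-1}\,b\bar a\,t_{\bar a}$. This gives the one relation that we need:
\begin{equation}\label{eq:rel}
\text{if }t_b=t_a,\text{ then }\rho_{b,a}\,t\,\rho_{b,a}^{-1}=t'\in T,\text{ where }t'_b=t_{\bar a}\text{ and }t'_c=t_c\text{ for }c\neq b.
\end{equation}
So $T$ is not normalised by $\cA$, but each $\rho_{b,a}$ conjugates most of $T$ into $T$. The next lemma makes this quantitative.

\begin{lem}\label{lem:twist}
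Let $G$ be any group, and $\xi$ an $\cA$--fixed vector in a unitary representation of $\cP(G)$. Let $B_1=\{x_1^{\pm1}\}$ and $B_2=\{x_1^{\pm1},x_2^{\pm1},x_3\}$. Then
$$d_T(\xi)^2\geq\tfrac35\,d_{\cP(G)}(\xi)^2,\qquad d_{T_{B_1}}(\xi)^2\geq\tfrac12\,d_T(\xi)^2,\qquad d_{T_{B_2}}(\xi)^2\geq\tfrac78\,d_T(\xi)^2.$$
\end{lem}

\begin{proof}
The projections $Q_a=Q_{G_a}$ commute. For $U\subseteq E$ put
$$\xi_U=\prod_{c\in U}(1-Q_c)\prod_{c\notin U}Q_c\,\xi,\qquad p(U)=\|\xi_U\|^2.$$
The $\xi_U$ are orthogonal with sum $\xi$, and $p$ is $\Sigma$--invariant. Let $\eta=\xi-Q_T\xi=\sum_{U\neq\emptyset}\xi_U$.

For $a,b$ in different pairs, let $D$ and $\bar D$ be the diagonal subgroups of $G_a\times G_b$ and $G_{\bar a}\times G_b$. They normalise every $G_c$, so $Q_D$ and $Q_{\bar D}$ commute with every $Q_c$. A vector fixed by two of the groups $D,G_a,G_b$ is fixed by the third. Hence $Q_D\xi_U=0$ if $U$ contains exactly one of $a,b$, and $Q_D\xi_U=\xi_U$ if it contains neither. The same holds for $\bar D$ and $\bar a,b$.

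\smallskip\noindent\emph{Step 1. If $U$ is non-empty and misses the pair $\{a,\bar a\}$, then $p(U)\leq p(U\cup\{a,\bar a\})$.}
Choose $b\in U$. By \eqref{eq:rel}, $\rho_{b,a}$ conjugates $D$ to $G_a$, conjugates $G_{\bar a}$ to $\bar D$, and centralises $G_c$ for $c\neq a,\bar a,b$. Let $\Pi$ be the product, over these $c$, of $1-Q_c$ for $c\in U$ and of $Q_c$ for $c\notin U$. Since $\rho_{b,a}$ fixes $\xi$,
$$\|\Pi(1-Q_D)Q_{\bar a}\xi\|^2=\|\Pi(1-Q_a)Q_{\bar D}\xi\|^2.$$
Put $U'=(U\setminus\{b\})\cup\{a\}$. The left side is at least $p(U)+p(U')$, and the right side is at most $p(U')+p(U\cup\{a,\bar a\})$. This proves the claim.

\smallskip\noindent\emph{Step 2. The last two inequalities.}
We have $d_{T_B}(\xi)^2=\|\eta\|^2-\sum p(U)$, where the sum is over the non-empty $U$ disjoint from $B$. For $B=B_1$, Step~1 shows that this sum is at most $\|\eta\|^2/2$.

For $B=B_2$ we associate eight sets to each such $U$. We may add the pair of $x_1$, and we may add the pair of $x_2$. If $\bar x_3\notin U$ we may add the pair of $x_3$, while if $\bar x_3\in U$ we may replace it by $x_3$. Each of the eight sets determines $U$, and on each of them $p$ is at least $p(U)$. So the sum is at most $\|\eta\|^2/8$.

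\smallskip\noindent\emph{Step 3. The vector $\eta$ is nearly $\cA$--fixed.}
There are $40$ sets $\{a,b\}$ with $a,b$ in different pairs. They form one $\Sigma$--orbit, so $p$ takes a single value $\delta$ on them. Adding any of the three remaining pairs produces $320$ distinct sets. By Step~1, $\delta\leq\|\eta\|^2/320$.

By \eqref{eq:rel}, $\rho_{b,a}$ conjugates $\{t\mid t_b=t_a\}$ onto $\{t\mid t_b=t_{\bar a}\}$. Projecting $\xi$ onto the fixed vectors of these two subgroups gives
$$\rho_{b,a}\bigl(\xi_\emptyset+Q_D\xi_{\{a,b\}}\bigr)=\xi_\emptyset+Q_{\bar D}\xi_{\{\bar a,b\}}.$$
Since $\eta=\xi-\xi_\emptyset$, it follows that $\|\rho_{b,a}\eta-\eta\|^2\leq4\delta\leq\|\eta\|^2/80$. The vector $\eta$ is $\Sigma$--fixed, so $Q_{\cA}\eta=Q_{\SAut(F)}\eta$. Now \eqref{eq:KNO} gives
$$d_{\cA}(\eta)^2\leq\frac{\|\eta\|^2}{80\cdot0.18^2}\leq\frac25\|\eta\|^2,\qquad\text{that is,}\qquad\|Q_{\cA}\eta\|^2\geq\frac35\|\eta\|^2.$$

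\smallskip\noindent\emph{Step 4. The first inequality.}
Consider the positive operator $q=Q_{\cA}(1-Q_T)$ on the space of $\cA$--fixed vectors. We have $q\xi=Q_{\cA}\eta$ and $\langle q\xi,\xi\rangle=\|\eta\|^2$. Step~3 holds for all $\cA$--fixed $\xi$, so $q^2\geq\frac35q$. Thus the spectrum of $q$ misses the interval $(0,\frac35)$. The kernel of $q$ is the space of $\cP(G)$--fixed vectors, so $\langle q\xi,\xi\rangle\geq\frac35d_{\cP(G)}(\xi)^2$.
\end{proof}

The cyclic case of Theorem~\ref{thm:PG} uses spectral measures, following Burger and Shalom \cite{Bur,Sha}.

\begin{lem}\label{lem:cyclic}
The group $\cP(\Z)$ is Kazhdan.
\end{lem}

\begin{proof}
For $B\subseteq E$, let $e_B\in T=\Z^E$ be the indicator function of $B$. Let $\xi$ be $\cA$--fixed, and let $\mu$ be its spectral measure on the dual group $(\mathbb{R}/\Z)^E$, with coordinates $\theta_c$. Let $\Omega$ be the set on which some $\theta_c$ is at distance at least $1/100$ from $0$. Then $\mu(\Omega)\leq C\sum_c\|e_{\{c\}}\xi-\xi\|^2$ for an absolute constant $C$. By Lemma~\ref{lem:twist}, it suffices to bound $d_T(\xi)^2$, which is the measure of the complement of the origin, by a constant multiple of $\mu(\Omega)$.

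Fix $a,b$ in different pairs and put $W=E\setminus\{a,b\}$. We claim that $\cA$ realises every permutation of $e_{\{a\}},e_{\{b\}},e_W$ by conjugation. The first two are exchanged by $\Sigma$. For another transposition, conjugate successively by $\rho_{c,\bar b}$ for all $c\in W\setminus\{\bar b\}$. By \eqref{eq:rel}, each step moves $c$ from the third set to the second. We reach the partition $\{a\},\,E\setminus\{a,\bar b\},\,\{\bar b\}$, and inverting $b$ proves the claim.

Put $\theta=\sum_c\theta_c$, $\varphi_c=3\theta_c-\theta$ and $\varphi_W=3\sum_{c\in W}\theta_c-\theta$. Then $\varphi_a+\varphi_b+\varphi_W=0$. By the claim, the joint distribution of these three functions is symmetric. Let $s_c$ and $s_W$, with values in $\{-1,0,1\}$, be the signs of the representatives of $\varphi_c$ and $\varphi_W$ in $(-\frac12,\frac12]$. Set
$$m=\int s_a^2\,d\mu,\qquad r=\int s_as_b\,d\mu.$$
By $\Sigma$--invariance these do not depend on $a,b$. Integrating $(s_{x_1}+\dots+s_{x_5})^2$ gives $5m+20r\geq0$.

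Outside $\Omega$, the representatives of $\varphi_a,\varphi_b,\varphi_W$ are real numbers with sum zero, so
$$(s_a+s_b+s_W)^2\leq\tfrac13(s_a^2+s_b^2+s_W^2).$$
Integrating gives $3m+6r\leq m+9\mu(\Omega)$. Together with $r\geq-m/4$, this yields $m\leq18\mu(\Omega)$.

Finally, suppose that all ten $\varphi_c$ vanish at a point outside $\Omega$. Then $3\theta_c=\theta$ holds for the small real representatives. Summing over $c$ gives $3\theta=10\theta$, so the point is the origin. Hence $d_T(\xi)^2\leq\mu(\Omega)+10m\leq181\mu(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PG}]
We induct on the number of generators of $G$. If $G$ is cyclic, then $\cP(G)$ is a quotient of $\cP(\Z)$. Otherwise $G=\langle G',G''\rangle$, where $G'$ and $G''$ need fewer generators. Then $\cP(G)$ is generated by the images $P$ and $P'$ of $\cP(G')$ and $\cP(G'')$.

Apply Lemma~\ref{lem:join} with $A=\cA$, $S=(G')^{B_2}$ and $S'=(G'')^{E\setminus B_2}$. These two subgroups of $T$ commute, and $E\setminus B_2$ is in the $\Sigma$--orbit of $B_2$. By Lemma~\ref{lem:twist} we can take $\beta=\beta'=\frac35\cdot\frac78=\frac{21}{40}>\frac12$.
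\end{proof}

\section{The subgroup associated to a big class}\label{sec:KX}

Throughout this section $X$ is a big class and $\Lambda=\lk(X)$. The word \emph{component}, used alone, means a component of $\Gamma\setminus\Lambda$. Each vertex of $X$ is a component.

\begin{defn}\label{def:KX}
Let $K_X\leq\SAut^0(A_\Gamma)$ be generated by
\begin{itemize}
\item $R_u^v$ and $L_u^v$, where $\{u\}$ is a component and $v\in\st(\Lambda)\setminus\{u\}$;
\item $\pi_D^v$, where $D$ is a component with more than one vertex and $v\in\st(\Lambda)$.
\end{itemize}
\end{defn}

We allow $v\in D$ here. The group $K_X$ contains $\pi^v_D$ for one-vertex components too, and hence contains $\ad_v$, for all $v\in\st(\Lambda)$. If $X$ absorbs a SIL $(x,y\mid Z)$, then $Z$ is a component and $x,y\in\st(\Lambda)$. So $K_X$ contains all the transvections and partial conjugations with support $Z$ and multiplier $x$ or $y$.

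Call a transvection or partial conjugation \emph{local} if its multiplier is in $\Lambda$, or if its multiplier and support lie in the same component.

\begin{lem}\label{lem:local}
Inversions and local generators normalise $K_X$.
\end{lem}

\begin{proof}
Let $g$ be one of these automorphisms, or the inverse of one. It preserves $A_\Lambda$, and it preserves $A_{D\cup\Lambda}$ for each component $D$. If $\{u\}$ is a component, then $g(u)\in A_\Lambda u^{\pm1}A_\Lambda$.

We claim that if a local generator moves a vertex $v\in\st(\Lambda)$, then its multiplier $w$ is in $\st(\Lambda)$. For a transvection we have $\Lambda\setminus\{v\}\subseteq\lk(v)\subseteq\st(w)$. If $v\in\Lambda$, then locality forces $w\in\Lambda$, and so $v\in\st(w)$ too. For a partial conjugation, $v\notin\st(w)$ forces $w\notin\Lambda$, so the support lies in a component. A vertex of $\Lambda\setminus\st(w)$ would be adjacent to $v$ and so would lie in the support. Hence there is no such vertex, and the claim follows.

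Thus, for $v\in\st(\Lambda)$, the element $g(v)$ is a word in vertices of $\st(\Lambda)$, each of which lies in $\Lambda$ or in the component of $v$.

Now $g\pi_D^vg^{-1}$ acts on $A_{D\cup\Lambda}$ as conjugation by $g(v)$, and it fixes the other components. The letters $w$ of $g(v)$ either all lie in $D\cup\Lambda$ or all lie outside $D$. In both cases $g\pi_D^vg^{-1}$ is a product of the corresponding $(\pi_D^w)^{\pm1}$.

Similarly, $gR_u^vg^{-1}$ fixes every vertex other than $u$, and it sends $g(u)$ to $g(u)g(v)$. Since $g(v)$ centralises $A_\Lambda$, it multiplies $u$ on one side by $g(v)^{\pm1}\in A_{\st(\Lambda)\setminus\{u\}}$. So it lies in $K_X$. The same goes for $L_u^v$.
\end{proof}

\begin{prop}\label{prop:KX}
If $X$ is not exceptional, then $K_X$ is Kazhdan.
\end{prop}

\begin{proof}
Choose $X_0\subseteq X$ of size $\min(|X|,5)$, and let $F=A_{X_0}$. The group $\cA=\Aut(F)$ acts on $A_\Gamma$, fixing the other vertices.

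For $w\in F$ and a component $D$ with more than one vertex, consider the automorphism sending each $d\in D$ to $w^{-1}dw$. For a component $\{u\}$ with $u\notin X_0$, consider the automorphisms $u\mapsto uw$ and $u\mapsto w^{-1}u$. These form commuting copies of $F$, and with $\cA$ they define a homomorphism $F^k\rtimes\cA\to\Aut(A_\Gamma)$. Its image $P'$ is Kazhdan by Lemma~\ref{lem:push}.

Let $x\in X_0$ and $v\in\st(\Lambda)\setminus\{x\}$. Let $g^x$ be a generator of $K_X$ with multiplier $x$, and let $g^v$ be the generator of the same type and support with multiplier $v$. If $v$ is not in the support, then evaluating on vertices gives
\begin{equation}\label{eq:comm}
R_x^v\,g^x\,(R_x^v)^{-1}\in\{g^xg^v,\ g^vg^x\}.
\end{equation}
If instead $g^x=\pi^x_D$ and $v\in D$, then
\begin{equation}\label{eq:comm2}
R_x^v\,\pi^x_D\,(R_x^v)^{-1}=\pi^x_D\,\pi^v_D\,\pi^v_{\{x\}},
\end{equation}
since both sides conjugate $D\cup\{x\}$ by $xv$ and fix all other vertices.

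\smallskip\noindent\emph{Case 1: $|X|\geq5$.}
Let $G=A_{\st(\Lambda)\setminus X_0}$. The only relations of $A_\Gamma$ involving $X_0$ say that it commutes with $\Lambda$, and both $F$ and $G$ centralise $A_\Lambda$. So $\cP(G)$ acts on $A_\Gamma$, fixing the vertices outside $X_0$. Its image $P$ is Kazhdan by Theorem~\ref{thm:PG}.

Each generator of $K_X$ with support in $X_0$ lies in $P$, and each one with multiplier in $X_0$ lies in $P'$. By \eqref{eq:comm} and \eqref{eq:comm2}, the others lie in $\langle P,P'\rangle$. So $\langle P,P'\rangle$ is generated by $K_X$ and the inversions of the vertices of $X_0$. By Lemma~\ref{lem:local} it contains $K_X$ with finite index.

Write $X_0=\{x_1,\dots,x_5\}$. Let $S\leq P$ consist of the automorphisms that multiply $x_1$ on the left and right by elements of $A_{\st(\Lambda)\setminus\{x_1\}}$ and fix the other vertices. It contains the image of $T_{B_1}$. Let $S'\leq P'$ be the image of $F_I^k$, for $I=\{2,3,4,5\}$. The elements of $S'$ fix $x_1$ and preserve both $A_{\Gamma\setminus\{x_1\}}$ and $A_{\st(\Lambda)\setminus\{x_1\}}$, so $S'$ normalises $S$.

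By Lemmas~\ref{lem:twist} and~\ref{lem:push}, Lemma~\ref{lem:join} applies with $A=\cA$, $\beta=\frac35\cdot\frac12$ and $\beta'=\frac45$. Hence $\langle P,P'\rangle$ is Kazhdan, and so is $K_X$.

\smallskip\noindent\emph{Case 2: $|X|=4$.}
As $X$ is not exceptional, $\st(\Lambda)=X\cup\Lambda_0$, where $\Lambda_0=\Lambda\cap\st(\Lambda)$ is central in $A_{\st(\Lambda)}$. Let $\cH$ and $\cN$ be the sets of generators of $K_X$ with multiplier in $X$ and in $\Lambda_0$ respectively. Then $\langle\cH\rangle$ has finite index in $P'$, so is Kazhdan, and $\langle\cN\rangle$ is abelian.

Elements $n\in\cN$ and $h\in\cH$ commute unless $n=R_x^v=L_x^v$ and $h=g^x$, for some $x\in X$ and $v\in\Lambda_0$. In that case $[n,h]=g^v$ by \eqref{eq:comm}, and $g^v$ commutes with $h$. So $\langle\cN\rangle$ is normal in $K_X$. Every element of $\cN$ arises as such a commutator, so the normal closure of $\langle\cH\rangle$ is all of $K_X$. Now apply Lemma~\ref{lem:nilp}.
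\end{proof}

\section{The nilpotent quotient when every SIL is absorbed}\label{sec:final}

We treat both parts of Theorem~\ref{thm:main} at once. Assume (C1) and (C2). Let $\cG=\SOut^0(A_\Gamma)$, or else assume (C3) as well and let $\cG=\SAut^0(A_\Gamma)$. Automorphisms and groups of automorphisms are identified with their images in $\cG$.

For a big class $X$, let $J_X$ be generated by the groups $K_{X'}$ for all big classes $X'$ with $\lk(X')\subseteq\lk(X)$. Let $J$ be generated by all the groups $K_X$.

\begin{prop}\label{prop:normal}
Each $J_X$ is normal in $\cG$. If there is no exceptional class, then $J$ is Kazhdan.
\end{prop}

\begin{proof}
Fix $X$ and use the terminology of Section~\ref{sec:KX}. We claim that $\cG$ is generated by $J_X$ and the local generators. Let $g$ be a transvection or partial conjugation that is not local. Its multiplier $w$ lies in a component $D_0$.

First suppose $g$ is a partial conjugation whose support meets $\Lambda$. Then $w\notin\st(\Lambda)$, so $X$ is disjoint from $\st(w)$, and $X$ connects all of $\Lambda\setminus\st(w)$. So no other $w$--component meets $\Lambda$. Thus $g$ is a product of $\ad_w$ and the inverses of partial conjugations whose supports miss $\Lambda$. Now $\ad_w$ is trivial in $\SOut^0(A_\Gamma)$. In $\SAut^0(A_\Gamma)$ it lies in $J_X$, by (C3) applied to $w$ and a vertex of $X$. So we may disregard this case.

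In the remaining cases the support of $g$ is a component $D\neq D_0$ with $\partial D\subseteq\lk(w)$. For a partial conjugation this holds because $\st(w)$ misses every component other than $D_0$. For a transvection with support $u$, note that $u\in\Lambda$ would give $X\subseteq\st(w)$ and hence $w\in\Lambda$. So $u$ lies in a component $D\neq D_0$, and $\lk(u)\subseteq\st(w)$ forces $D=\{u\}$.

If $w\in\st(\Lambda)$, then $g\in K_X$. Otherwise choose $x\in X\setminus D$. Then $(x,w\mid D)$ is a SIL. It is absorbed by a class $X'$ with $\lk(X')\subseteq\lk(x)=\Lambda$, so $g\in K_{X'}\leq J_X$. This proves the claim.

By the claim and Lemma~\ref{lem:local}, conjugation by each generator of $\cG$, or its inverse, sends $K_X$ into $J_X$. The same holds for every $X'$ with $\lk(X')\subseteq\lk(X)$, and $J_{X'}\leq J_X$. So $J_X$ is normal.

List the big classes as $X_1,\dots,X_m$, with links of non-decreasing size. The group $J_i=\langle K_{X_1},\dots,K_{X_i}\rangle$ equals $J_{X_1}\cdots J_{X_i}$, so it is normal. The quotient $J_i/J_{i-1}$ is a quotient of $K_{X_i}$. By Proposition~\ref{prop:KX} and induction, $J=J_m$ is Kazhdan.
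\end{proof}

Modulo $J$, the group behaves as though there were no SIL; compare \cite[Theorem~2]{GS}. Let $\cU\leq\SAut^0(A_\Gamma)$ be the normal subgroup of elements whose diagonal blocks on $H_1(A_\Gamma)$ are all trivial.

\begin{lem}\label{lem:U}
The image of $\cU$ in $\cG/J$ is finitely generated and nilpotent.
\end{lem}

\begin{proof}
We first show that the image of $\IA_\Gamma$ is abelian, using the generators in Theorem~\ref{thm:IA}. If $u\leq v,w$ are distinct and $v,w$ are non-adjacent, then $u$ is adjacent to neither, and $(v,w\mid\{u\})$ is a SIL. It is absorbed, so $[R_u^v,R_u^w]\in J$.

Now take partial conjugations $\pi^x_C$ and $\pi^y_D$. They commute if $x$ and $y$ are equal or adjacent. Otherwise $\ad_x$ and $\ad_y$ are trivial in $\cG/J$, by (C3) in the case of $\SAut^0(A_\Gamma)$. So it suffices to treat the supports with $y\notin C$ and $x\notin D$. If $C\cap D=\emptyset$, the two automorphisms commute.

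Suppose $C\cap D\neq\emptyset$. No vertex of $C$ is adjacent to $y$, since $y\notin C\cup\st(x)$. Hence $C\subseteq D$, and by symmetry $C=D$. So $(x,y\mid C)$ is a SIL, and $\pi^x_C\in J$.

It remains to see that $\cU/[\IA_\Gamma,\IA_\Gamma]$ is finitely generated and nilpotent. The quotient $\cU/\IA_\Gamma$ is a group of unitriangular integer matrices. It therefore acts unipotently on $\Hom(\gamma_1/\gamma_2,\gamma_2/\gamma_3)$, and so, by Theorem~\ref{thm:IA}, on the abelianisation of $\IA_\Gamma$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every class is a single vertex, an abelian class of size at least three, or a big class. Transvections within a big class lie in $J$. So $\cG/J$ is generated by two sets:
\begin{itemize}
\item the set $\cH$ of transvections within abelian classes of size at least three;
\item the set $\cN$ of partial conjugations and transvections between inequivalent vertices.
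\end{itemize}
The group $\langle\cH\rangle$ is a quotient of a product of groups $\SL(n_i,\Z)$ with $n_i\geq3$, so it is Kazhdan. The set $\cN$ lies in the image of $\cU$.

Let $h=R_x^{x'}\in\cH$, where $x,x'$ lie in the class $X$, and let $n\in\cN$. Every vertex dominating $X$ commutes with $X$. For any vertex $w$, the clique $X$ lies in $\st(w)$ or in a single $w$--component. Hence $n$ commutes with $h$, except in the following two cases.
\begin{itemize}
\item If $n$ has multiplier $x$, then $[n,h]^{-1}$ is the generator with the same type and support as $n$, and with multiplier $x'$.
\item If $n=R_{x'}^v=L_{x'}^v$, then $[n,h]=R_x^v$.
\end{itemize}
In both cases $[n,h]$ commutes with $h$. By Lemmas~\ref{lem:nilp} and~\ref{lem:U}, the normal closure of $\cH$ in $\cG/J$ is Kazhdan, and the quotient by it is nilpotent.

Let $K$ be the preimage of this normal closure in $\cG$. By Proposition~\ref{prop:normal}, $K$ is Kazhdan, and $\cG/K$ is nilpotent. Inversions normalise each $K_X$ and the group generated by the transvections within each abelian class, while graph symmetries permute these groups. So $K$ is normal in $\Out(A_\Gamma)$, respectively $\Aut(A_\Gamma)$, and the quotient is virtually nilpotent.
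\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
Theorem~\ref{thm:large} gives $(1)\Rightarrow(4)$, Theorem~\ref{thm:main} gives $(4)\Rightarrow(3)$, and $(2)\Rightarrow(1)$ is clear.

Assume (3). A homomorphism from a finite-index subgroup to $\Z$ kills its intersection with the Kazhdan subgroup. So the virtual first Betti number is that of the virtually nilpotent quotient, which is finite. This gives (2).

Finally, a finitely generated nilpotent group has the same first Betti number as each of its finite-index subgroups. So the virtual first Betti number equals $b_1(\cG/K)=b_1(\cG)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:T}]
The conditions are necessary by Theorem~\ref{thm:large} and the results of \cite{AMP,Sale} quoted in the introduction.

Conversely, assume (A1), (A2$'$) and (C2). Condition (A1) implies (C1). So it suffices to show that $\cG=\SOut^0(A_\Gamma)$ has finite abelianisation, for then the finitely generated nilpotent group $\cG/K$ is finite.

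By (A1), every transvection is a commutator. Let $y\leq x$ be distinct, and let $D$ be a $y$--component. If $x\notin D$, then $R_y^x\pi^y_D(R_y^x)^{-1}=\pi^x_D\pi^y_D$, so $\pi^x_D$ is a commutator. If $x\in D$, use the identity
$$\ad_x=\pi^x_{\{y\}}\prod_{D'}\pi^x_{D'},$$
where $D'$ runs over all the $y$--components. Since $\pi^x_{\{y\}}=L_y^x(R_y^x)^{-1}$, again $\pi^x_D$ is trivial in the abelianisation. By (A2$'$), every partial conjugation has finite order there. So the abelianisation is finite.

If (C3) also holds, then in $\SAut^0(A_\Gamma)$ we have $\ad_v\in J$ for every vertex $v$ that is not central. So $K$ contains $\Inn(A_\Gamma)$, and $\SAut^0(A_\Gamma)/K$ is a nilpotent quotient of the Kazhdan group $\SOut^0(A_\Gamma)$. It is therefore finite, and $\Aut(A_\Gamma)$ is Kazhdan.
\end{proof}

\end{document}
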